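# A short proof of the Bartsch–Mederski theorem on semilinear Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch and Mederski proved that the semilinear time-harmonic Maxwell equation in a bounded domain has a ground state, and infinitely many solutions if the nonlinearity is odd. We give a short proof under weaker hypotheses. The solutions are fixed points of one explicit energy-decreasing map. All of them are found by direct minimization on invariant subsets of the boundary of the basin of attraction of zero. No critical point theory is used, and the only topological tool is the Borsuk–Ulam theorem.

## 1. Introduction

### 1.1 Setting and theorem

Let $\Omega\subset\mathbb R^3$ be a bounded domain that is convex or has $C^{1,1}$ boundary. Let $\lambda\le0$ and $2<p<6$. We consider

$$
\nabla\times(\nabla\times E)+\lambda E=f(x,E)\ \text{ in }\Omega,\qquad \nu\times E=0\ \text{ on }\partial\Omega. \tag{1}
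$$

The hypotheses are numbered as in [2]. They are required for $x\in\Omega$ and $a,b\in\mathbb R^3$, and we usually suppress $x$.

- **(F1)** $F(x,\cdot)$ is differentiable, and its gradient $f$ is a Carathéodory function.
- **(F2)** $|f(a)|=o(|a|)$ as $a\to0$, uniformly in $x$.
- **(F3)** $|f(a)|\le C(1+|a|^{p-1})$.
- **(F4′)** $\frac12f(a)\cdot a\ge F(a)\ge d|a|^p$ for a constant $d>0$.
- **(F7′)** If $f(a)\cdot b=f(b)\cdot a\ne0$, then
$$F(a)-F(b)\le\frac{(f(a)\cdot a)^2-(f(a)\cdot b)^2}{2f(a)\cdot a}.$$

Conditions (F4′) and (F7′) are (F4) and (F7) of [2] without their strict inequalities. We do not assume the convexity and strict convexity conditions (F5) and (F6) of [2].

We use the usual variational setting. Write $|\cdot|_q$ for the norm of $L^q=L^q(\Omega,\mathbb R^3)$, and put

$$
\mathcal V=\{v\in H_0(\operatorname{curl};\Omega):\operatorname{div}v=0\},\qquad X=\mathcal V\oplus\nabla W^{1,p}_0(\Omega).
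$$

The space $\mathcal V$ embeds continuously in $H^1(\Omega,\mathbb R^3)$ [1, Theorems 2.12 and 2.17], hence compactly in $L^2$ and $L^p$. Give $X$ the norm $|\nabla\times E|_2+|E|_p$. As in [2], a *solution* of (1) is a critical point in $X$ of

$$
J(E)=\tfrac12Q(E)-\Psi(E),\qquad Q(E)=|\nabla\times E|_2^2+\lambda|E|_2^2,\qquad \Psi(E)=\int_\Omega F(x,E)\,dx.
$$

By the spectral theorem, $\mathcal V$ has a basis of curl-curl eigenfields, orthogonal in both $L^2$ and $H(\operatorname{curl})$, with eigenvalues $0\le\lambda_k\to\infty$. Let $H$ be the closed span of those with $\lambda_k+\lambda>0$. Let $Y$ be the sum of $\nabla W_0^{1,p}(\Omega)$ and the span of the finitely many others. The space $\nabla W_0^{1,p}(\Omega)$ is closed in $L^p$, consists of curl-free fields, and is $L^2$-orthogonal to $\mathcal V$. Therefore:

- $X=H\oplus Y$, and this splitting is $Q$-orthogonal.
- $H$ is an infinite-dimensional Hilbert space with norm $\|u\|=Q(u)^{1/2}$ and scalar product $\langle\cdot,\cdot\rangle$. The embedding $\iota:H\to L^p$ is compact.
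- $Y$ is closed in $L^p$, and $\lambda|w|_2^2\le Q(w)\le0$ on $Y$. We give $Y$ the $L^p$ norm, so it is reflexive and $Q|_Y$ is continuous.

The proof uses nothing else about the curl operator. The *Nehari–Pankov set* is

$$
\mathcal N=\{E\in X\setminus Y:\ J'(E)=0\text{ on }\mathbb RE+Y\}.
$$

**Theorem.** *Assume (F1)–(F3), (F4′) and (F7′).*

*(a) Problem (1) has a ground state, that is, a solution $E\in\mathcal N$ with $J(E)=\inf_{\mathcal N}J$. Its energy is positive and is least among all nonzero solutions. Moreover $E=v+\nabla\psi$ with $0\neq v\in\mathcal V$.*

*(b) If $F(x,\cdot)$ is even, then (1) has a sequence of solutions $E_n$ with $J(E_n)\to\infty$.*

This contains the main theorem of Bartsch and Mederski [2, Theorem 2.2] in full, including the cases where $\lambda=0$ or $-\lambda$ is an eigenvalue.

### 1.2 Previous proofs

The original proof [2] shows that $J$ has a unique maximizer on each half-space $\mathbb R^+u+Y$. It uses these maximizers to identify $\mathcal N$ with a sphere, verifies a Palais–Smale condition in a mixed weak–strong topology, and applies Ljusternik–Schnirelman theory. The main obstacle is that $\Psi'$ is not weakly continuous. It is overcome by proving strong $L^p$ convergence of the gradient parts.

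Bartsch and Mederski later treated anisotropic media and more general nonlinearities [3]; see also the survey [4]. They use either $\mathcal N$ or a mountain pass argument on a larger constraint manifold. Mederski, Schino and Szulkin [9] built a related critical point theory that also applies on $\mathbb R^3$. Mandel and Weth [8] gave a more direct abstract theorem on ground states. It rests on uniqueness and continuity of the half-space maximizer.

The simplest alternative I know is Mandel's dual method [7], which avoids $\mathcal N$ and applies a symmetric mountain pass theorem to a dual functional. It assumes that $f(x,E)=f_0(x,|E|)E/|E|$ with $f_0$ differentiable and increasing, so it does not cover the non-radial nonlinearities of [2].

### 1.3 What is new

The contribution is the proof. The weaker hypotheses are a by-product. There are three simplifications.

1. **No critical point theory is needed.** One explicit continuous map $T$ lowers the energy. A short argument with its iterates (Section 4) replaces Ekeland's principle, deformation lemmas, minimax values and index theory.
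2. **The lack of weak continuity never has to be overcome.** We choose an arbitrary maximizer of $J$ on $u+Y$ and never need it to be unique or continuous in $u$. This removes the mixed topology, the convergence of gradient parts, strict convexity, and all case distinctions in $\lambda$.
3. **The a priori bound is a direct estimate.** The hypotheses already imply an Ambrosetti–Rabinowitz inequality at infinity, namely (3) below. This replaces the argument by contradiction in [2, Lemma 5.3].

Several ingredients are known. Inequality (2) and its method of proof come from Szulkin and Weth [12] in the scalar case and from [2, Lemma 5.2] in the vector case. That it implies convexity is noted in [3]. Maximizing over $Y$ is the classical saddle point reduction, also used in [3, 9]. Continuity of the gradient of a Fréchet differentiable convex function is standard [11]. Inequality (7) is the descent estimate of difference-of-convex programming [10]. Seeking critical points on the boundary of a basin of attraction is familiar for descending flows [6]. We prove everything that we use from these sources.

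Besides the linear facts above and elementary functional analysis, we quote only the following result [5, §4].

**Borsuk–Ulam theorem.** *Let $U$ be a bounded, open, symmetric neighbourhood of $0$ in a finite-dimensional space $Z$. If $m<\dim Z$, then every odd continuous map $\partial U\to\mathbb R^m$ has a zero.*

## 2. Pointwise inequalities

**Lemma 1.** *For almost every $x$, all $a,z\in\mathbb R^3$ and all $t\ge0$,*

$$
\varphi(t;a,z):=f(a)\cdot\Big(\frac{t^2-1}{2}\,a+tz\Big)+F(a)-F(ta+z)\le0. \tag{2}
$$

*Consequently $F(x,\cdot)$ is convex, and there are constants $\delta,C>0$ such that*

$$
\tfrac12f(a)\cdot a-F(a)\ge\delta|a|^p-C. \tag{3}
$$

*Proof.* For $a=0$ we have $\varphi=-F(z)\le0$. Let $a\ne0$ and $\alpha=f(a)\cdot a>0$. By (F4′), $\varphi\le0$ at $t=0$, and $\varphi\to-\infty$ as $t\to\infty$. So it suffices to prove (2) at points where $\partial_t\varphi=0$.

With $b=ta+z$, this condition reads $f(a)\cdot b=f(b)\cdot a=:\beta$. Then $F(a)-F(b)\le(\alpha^2-\beta^2)/(2\alpha)$, by (F7′) if $\beta\ne0$ and by (F4′) if $\beta=0$. Hence

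$$
\varphi=-\frac{t^2+1}{2}\,\alpha+t\beta+F(a)-F(b)\le-\frac{(t\alpha-\beta)^2}{2\alpha}\le0.
$$

Taking $t=1$ in (2) shows that $F$ lies above its tangent planes, so it is convex. Taking $z=0$ and using (F3) and (F4′) gives

$$
\tfrac12f(a)\cdot a-F(a)\ge\tfrac{t^2}{2}f(a)\cdot a-F(ta)\ge(dt^2-Ct^p)|a|^p-C.
$$

Since $p>2$, a small fixed $t>0$ yields (3). ∎

Thus $\Psi$ is convex. By (F1)–(F3) and (F4′), it is of class $C^1$ on $L^p$, and for every $\varepsilon>0$

$$
d|E|_p^p\le\Psi(E)\le\varepsilon|E|_2^2+C_\varepsilon|E|_p^p,\qquad |f(E)|_{p'}\le C(1+|E|_p^{p-1}), \tag{4}
$$

where $p'=p/(p-1)$.

## 3. An energy-decreasing map

For $u\in H$ and $w\in Y$ write

$$
J(u+w)=\tfrac12\|u\|^2-I(u,w),\qquad I(u,w)=\Psi(u+w)-\tfrac12Q(w).
$$

The function $I$ is convex and $C^1$ on $H\times Y$, and $I(u,w)\ge d|u+w|_p^p$. Being convex, continuous and coercive, $I(u,\cdot)$ attains its minimum on the reflexive space $Y$. Choose any minimizer $w_u$ and put

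$$
E_u=u+w_u,\qquad G(u)=I(u,w_u),\qquad \Phi(u)=\tfrac12\|u\|^2-G(u).
$$

Then $\Phi(u)=J(E_u)=\max_{u+Y}J$. Define $T:H\to H$ by

$$
\langle Tu,h\rangle=\int_\Omega f(x,E_u)\cdot h\,dx\quad(h\in H),\qquad\text{that is,}\quad Tu=\iota^*f(E_u). \tag{5}
$$

Since $J'(E_u)$ vanishes on $Y$,

$$
J'(E_u)(h+w)=\langle u-Tu,h\rangle\qquad(h\in H,\ w\in Y). \tag{6}
$$

In particular, **if $Tu=u$, then $E_u$ solves (1) and has energy $\Phi(u)$.**

**Lemma 2.**

*(i) $\Phi$ and $T$ are continuous. As $u\to0$, we have $G(u)=o(\|u\|^2)$ and $\|Tu\|=o(\|u\|)$. If $F$ is even, then $T$ is odd.*

*(ii) For every $u\in H$,*

$$
\Phi(Tu)\le\Phi(u)-\tfrac12\|u-Tu\|^2. \tag{7}
$$

*(iii) The set $\{\Phi\ge0\}$ has bounded intersection with every finite-dimensional subspace of $H$.*

*(iv) For every $c\geq0$, the set $\{Tu:\ \Phi(u)\le c,\ \Phi(Tu)\ge0\}$ is relatively compact.*

*Proof.* (i) Put $R_u(h)=G(u+h)-G(u)-\langle Tu,h\rangle$. Then

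$$
0\le R_u(h)\le\Psi(E_u+h)-\Psi(E_u)-\Psi'(E_u)h. \tag{8}
$$

The left inequality holds because the convex function $I$ lies above its tangent plane at $(u,w_u)$, where its derivative is $(h,w)\mapsto\langle Tu,h\rangle$. The right inequality is just $G(u+h)\le I(u+h,w_u)$.

By (8), $R_u(h)=o(\|h\|)$. So $G$ is Fréchet differentiable with gradient $T$, whichever minimizers were chosen. In particular $\Phi$ is continuous. If $F$ is even, then $G$ is even and $T$ is odd.

Next, for $h,k\in H$,

$$
\langle T(u+k)-Tu,h\rangle=R_u(k+h)-R_u(k)-R_{u+k}(h)\le R_u(k+h).
$$

Taking the supremum over $\|h\|=\|k\|\neq0$ gives

$$
\|T(u+k)-Tu\|\le\frac1{\|k\|}\sup_{\|h\|\le2\|k\|}R_u(h). \tag{9}
$$

The right side tends to $0$ as $k\to0$, so $T$ is continuous.

Finally, $0\le G(h)\le\Psi(h)=o(\|h\|^2)$ by (4). Hence $G(0)=0$, $T0=0$ and $R_0=G$. Now (9) at $u=0$ gives $\|Tk\|=o(\|k\|)$.

(ii) Expanding the square shows that

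$$
\Phi(u)-\Phi(Tu)=\tfrac12\|u-Tu\|^2+R_u(Tu-u),
$$

and $R_u\ge0$.

(iii) We have $G(u)\ge d\,\operatorname{dist}_{L^p}(u,Y)^p$. This distance is a norm on $H$, because $Y$ is closed in $L^p$ and $H\cap Y=\{0\}$. On a finite-dimensional subspace it is equivalent to $\|\cdot\|$, and $p>2$.

(iv) Let $\Phi(u)\le c$ and $\Phi(Tu)\ge0$. Constants may now depend on $c$. By (7), $\|u-Tu\|\le\sqrt{2c}$. Hence, by (4) and (5),

$$
\|u\|\le\sqrt{2c}+\|Tu\|\le C(1+|E_u|_p^{p-1}).
$$

By (3) and (6),

$$
\delta|E_u|_p^p-C\le J(E_u)-\tfrac12J'(E_u)E_u=\Phi(u)-\tfrac12\langle u-Tu,u\rangle\le C(1+|E_u|_p^{p-1}).
$$

So the fields $E_u$ are bounded in $L^p$, and the $f(E_u)$ are bounded in $L^{p'}$. The claim follows from (5), since the adjoint $\iota^*$ of a compact operator is compact. ∎

## 4. Proof of the theorem

Consider the basin of attraction of zero and its boundary:

$$
A=\{u\in H:\ T^nu\to0\},\qquad \Sigma=\partial A.
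$$

By Lemma 2(i), $\|Tu\|\le\frac12\|u\|$ on some open ball $B$ centred at $0$. Hence $A=\bigcup_n(T^n)^{-1}(B)$ is an open neighbourhood of $0$, and $\Sigma=\overline A\setminus A$.

We have $u\in A$ if and only if $Tu\in A$. So the continuous map $T$ sends each of $\overline A$ and $H\setminus A$ into itself. For $u\in A$, (7) gives $\Phi(u)\ge\lim_n\Phi(T^nu)=0$. Therefore

$$
0\notin\Sigma,\qquad T(\Sigma)\subset\Sigma,\qquad \Phi\ge0\ \text{ on }\overline A.
$$

Parts (iii) and (iv) of Lemma 2 now give two facts.

- For every finite-dimensional subspace $Z\subset H$, the set $A\cap Z$ is a bounded open neighbourhood of $0$ in $Z$. Its boundary $\Sigma_Z$ relative to $Z$ is a compact subset of $\Sigma$. In particular, every ray from $0$ meets $\Sigma$.
- For every $c\geq0$, the set $K_c=\overline{T(\Sigma\cap\{\Phi\le c\})}$ is a compact subset of $\Sigma$.

Both parts of the theorem come from the next lemma.

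**Lemma 3.** *Let $S\subset\Sigma$ be nonempty and closed, with $T(S)\subset S$. Then $\Phi$ attains its minimum over $S$ at a fixed point of $T$.*

*Proof.* Let $(u_n)$ be a minimizing sequence in $S$. By (7), $(Tu_n)$ is also minimizing. It lies in some $K_c$, so a subsequence converges to a minimizer $u\in S$. Since $Tu\in S$, (7) forces $Tu=u$. ∎

### Proof of (a)

Lemma 3 with $S=\Sigma$ gives a fixed point $u_0\ne0$. Thus $E_*=E_{u_0}$ is a solution, $E_*\in\mathcal N$, and $J(E_*)=\min_\Sigma\Phi$.

Let $E\in\mathcal N$ be arbitrary, with $H$-component $u\ne0$. For $t\ge0$ and $w\in Y$ we have $J'(E)\big(\frac{t^2-1}2E+tw\big)=0$. Subtracting this from $J(tE+w)-J(E)$ and using (2), we get

$$
J(tE+w)-J(E)=\tfrac12Q(w)+\int_\Omega\varphi(t;E,w)\,dx\le0.
$$

Since $tE+Y=tu+Y$, this means

$$
\Phi(tu)\le J(E)\qquad\text{for all }t\ge0. \tag{10}
$$

The ray through $u$ meets $\Sigma$, so $J(E)\ge\min_\Sigma\Phi=J(E_*)$. Hence $E_*$ is a ground state.

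By Lemma 2(i), $\Phi(tu_0)>0$ for small $t>0$, so (10) gives $J(E_*)>0$. Every nonzero solution $E$ satisfies $Q(E)=\int_\Omega f(E)\cdot E\,dx>0$. It therefore lies outside $Y$ and belongs to $\mathcal N$, so $J(E)\ge J(E_*)$. Finally, $E_*\notin Y\supset\nabla W_0^{1,p}(\Omega)$, so the $\mathcal V$-component of $E_*$ is nonzero. ∎

### Proof of (b)

Now $T$ is odd, so $A$ is symmetric. Fix any $c\ge\min_\Sigma\Phi$ and let

$$
S=\{u\in\Sigma:\ \Phi(T^ju)\ge c\ \text{ for all }j\ge0\}.
$$

This set is closed and $T(S)\subset S$. If it is nonempty, Lemma 3 gives a solution with energy at least $c$. So it suffices to show that $S\neq\emptyset$.

The compact set $K_c$ does not contain $0$. It is therefore covered by finitely many open sets $\{u:\langle u,e_i\rangle\ne0\}$, with $e_1,\dots,e_m\in H$. The linear map

$$
Pu=(\langle u,e_1\rangle,\dots,\langle u,e_m\rangle)
$$

then has no zero on $K_c$. Fix a subspace $Z\subset H$ of dimension $m+1$.

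For each $n$, the Borsuk–Ulam theorem gives $u_n\in\Sigma_Z$ with $PT^{n+1}u_n=0$. Hence $T(T^nu_n)\notin K_c$. Since $T^nu_n\in\Sigma$, the definition of $K_c$ yields $\Phi(T^nu_n)>c$. By (7),

$$
\Phi(T^ju_n)>c\qquad\text{for all }j\le n.
$$

Since $\Sigma_Z$ is compact, a subsequence of $(u_n)$ converges to some $u\in\Sigma_Z$. Each $\Phi\circ T^j$ is continuous, so $u\in S$. ∎

**Remark.** The hypotheses are strictly weaker than those of [2]. Let $F(a)=N(a)^p$, where $N$ is a norm on $\mathbb R^3$ that is $C^1$ away from $0$ and whose unit sphere contains a segment. Conditions (F1)–(F3) and (F4′) are clear. We have $f(a)\cdot a=pN(a)^p$ and $|f(a)\cdot b|\le pN(a)^{p-1}N(b)$. So (F7′) follows from $1-s^p\le\frac p2(1-s^2)$ with $s=N(b)/N(a)$. The theorem thus applies for every $\lambda\le0$. However, $F$ is not strictly convex, so (F6) of [2] fails when $\lambda=0$ or $-\lambda$ is an eigenvalue.
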